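\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Critical radius and excursion sets]{Critical radius and excursion sets of random holomorphic sections without kernel asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of J.~Sun's theorem that the Kodaira embeddings defined by orthonormal bases of $H^0(M,L^N)$ have critical radius bounded below independently of $N$. Sun's formula for the expected Euler characteristic of excursion sets follows, on a range of levels independent of $N$. The proof uses the Schwarz lemma and one peak section. It needs no asymptotic expansion of the Szeg\H{o} kernel and treats all dimensions at once.
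\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact connected complex manifold $M$ of dimension $m\geq1$, and put $\omega=\frac i2\Theta_h$. Sections of $L^N$ are measured by the norm
$$\|s\|^2=\frac1{m!}\int_M|s|_h^2\,\omega^m .$$
An orthonormal basis $s_0,\dots,s_n$ of $H^0(M,L^N)$ determines the Kodaira map $\Phi_N=[s_0:\dots:s_n]$, which is an embedding for large $N$, and the diagonal Szeg\H{o} kernel $\Pi_N(z,z)=\sum_j|s_j(z)|_h^2$. When $\Phi_N$ is an embedding, we write
$$f_s(z)=\frac{|s(z)|_h}{\sqrt{\Pi_N(z,z)}},\qquad s\in H^0(M,L^N).$$
A random section is a uniformly distributed point $s$ of the unit sphere of $H^0(M,L^N)$. Its excursion sets are the sets $\{f_s>u\}$.

We give $\CP^n$ the Fubini--Study metric of diameter $\pi/2$. For a compact submanifold $Y$, let $T(Y,r)$ be the set of points at distance less than $r$ from $Y$. The \emph{critical radius} of $Y$ is the supremum of those $r$ for which the exponential map sends the normal vectors of length less than $r$ diffeomorphically onto $T(Y,r)$.

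Our purpose is to reprove the two main theorems of Sun \cite{S}. The first is geometric.

\begin{theo}\label{theo:critical}
There is a constant $\rho_0=\rho_0(L,h)>0$ such that, for every $N$ for which $\Phi_N$ is an embedding, the critical radius $r_N$ of $\Phi_N(M)\subset\CP^n$ satisfies $r_N>\rho_0$.
\end{theo}

The second concerns excursion sets. Write $c(M)(t)=\sum_{j=0}^m c_j(M)t^{m-j}$ for the Chern polynomial and $\chi$ for the Euler characteristic.

\begin{theo}\label{theo:euler}
The constant $\rho_0$ can be chosen so that the following holds whenever $\Phi_N$ is an embedding and $0\leq\rho<\rho_0$. For every unit section $s$, the set $\{f_s>\cos\rho\}$ is empty or contractible. For a random section,
\begin{equation}\label{eq:formula}
\begin{split}
E\chi\{f_s>\cos\rho\}&=\operatorname{Prob}\Big\{\sup_M f_s>\cos\rho\Big\}\\
&=\int_M c(M)\big(1-Nc_1(L)\big)\wedge\big(Nc_1(L)\cos^2\rho+\sin^2\rho\big)^n .
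\end{split}
\end{equation}
(In the trivial case $\Phi_N(M)=\CP^n$, the last equality requires $\rho>0$.)
\end{theo}

As in \cite{S}, expanding the integral gives more explicit statements.

\begin{cor}\label{cor:explicit}
Fix $u\in(\cos\rho_0,1)$. If $M$ is a Riemann surface of genus $g$, $\Phi_N$ is an embedding and $D=N\deg L$, then
$$E\chi\{f_s>u\}=(1-u^2)^{n-1}\big[nDu^2+(2-2g-D)(1-u^2)\big].$$
In every dimension, $E\chi\{f_s>u\}=(1+o(1))\,n^{m+1}u^{2m}(1-u^2)^{n-m}$ as $N\to\infty$.
\end{cor}

The proof of Theorem \ref{theo:critical} in \cite{S} rests on the off-diagonal scaling asymptotics of Shiffman and Zelditch \cite{SZ}, including bounds on derivatives of the remainder. The distance to the intersection of two normal hyperplanes of a curve is expressed through derivatives of the normalized kernel. This expression has the form $0/0$ on the diagonal, and a cancellation among Taylor coefficients of the remainder is needed to control it. Higher dimensions are then reduced to curves. Real analogues were obtained by Feng and Adler \cite{FA} and by Feng, Yao and Adler \cite{FYA}, also from kernel asymptotics. The latter paper even finds the limit of the critical radius in its setting, which we do not attempt here.

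Our proof compares two crude bounds instead. Let $d$ be the distance on $M$ and put $\delta=\min\{1,Nd(z,w)^2\}$. By the Schwarz lemma, every unit section $t$ with a double zero at $z$ has $f_t(w)\leq C\delta$. On the other hand, a peak section at $w$, multiplied by a section of a fixed power of $L$, gives a unit section $\sigma$ that vanishes at $z$ and has $f_\sigma(w)^2\geq\delta/C$. The two bounds and the triangle inequality show that any sufficiently high critical point of $f_s$ is its unique maximum, and this yields both theorems. No derivative of the kernel is estimated, and even its leading asymptotics on the diagonal are not needed.

Several ingredients are borrowed. Lemma \ref{lem:upper} is a standard local estimate, and Lemma \ref{lem:peak} is a crude form of Tian's peak section construction \cite{T}. We prove both, quoting only H\"ormander's $\dbar$-estimate. Lemma \ref{lem:max} is a projective version of Federer's criterion for positive reach \cite[Theorem 4.18]{F}, forms of which are used in \cite{JJ,TK,FYA}. The passage to \eqref{eq:formula} through Morse theory and Gray's classical tube formula follows \cite{S}. Our contribution is the direct proof of the uniform inequality in Theorem \ref{theo:key}, which replaces both the asymptotics and the computations based on them.

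Section \ref{sec:kernel} proves this inequality. Section \ref{sec:euler} applies it to excursion sets, and Section \ref{sec:critical} applies it to the critical radius.

\section{Szeg\H{o} Kernel}\label{sec:kernel}

We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending only on $(M,L,h)$. A section has a \emph{double zero} at $z$ if its value and its first derivatives vanish there.

Suppose that $\Phi_N$ is an embedding. Let $\kappa_z$ be a unit section orthogonal to the hyperplane of sections vanishing at $z$; it is unique up to a phase. Then $s(z)=\langle s,\kappa_z\rangle\kappa_z(z)$ for all $s$, so
$$\Pi_N(z,z)=|\kappa_z(z)|_h^2=\max_{\|s\|=1}|s(z)|_h^2,\qquad f_s(z)=|\langle s,\kappa_z\rangle| .$$
For $s=\sum c_js_j\ne0$, put $[s]=[\bar c_0:\dots:\bar c_n]\in\CP^n$. Then $[\kappa_z]=\Phi_N(z)$ and
\begin{equation}\label{eq:cos}
f_s(z)=\cos d_{FS}\big([s],\Phi_N(z)\big)\qquad\text{if }\|s\|=1 .
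\end{equation}
The normalized Szeg\H{o} kernel is
$$P_N(z,w)=|\langle\kappa_z,\kappa_w\rangle|=f_{\kappa_z}(w)=\cos d_{FS}\big(\Phi_N(z),\Phi_N(w)\big).$$
An embedding of a compact manifold is bi-Lipschitz, so for some $b_N>0$ depending on $N$,
\begin{equation}\label{eq:fixedN}
1-P_N(z,w)\geq b_N\,d(z,w)^2 .
\end{equation}
If $\sigma\neq0$ vanishes at $z$, then $\sigma\perp\kappa_z$, and Bessel's inequality for $\kappa_w$ gives
\begin{equation}\label{eq:bessel}
\frac{f_\sigma(w)^2}{\|\sigma\|^2}\leq 1-P_N(z,w)^2\leq2\big(1-P_N(z,w)\big).
\end{equation}
For $z\neq w$, the first inequality is an equality when $\sigma$ is the projection of $\kappa_w$ to $\kappa_z^\perp$.

Each $p\in M$ is the center of a holomorphic chart $\{|x|<3\}$ in which $\omega$ is comparable to the Euclidean form and $L$ has a holomorphic frame $e_p$ with
\begin{equation}\label{eq:frame}
\exp(-A|x|^2)\leq|e_p|_h\leq\exp(-a|x|^2).
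\end{equation}
Here $a,A>0$ and the comparison constants do not depend on $p$. To see this, cover $M$ by finitely many charts with frames $e_L$, and expand $\phi=-\log|e_L|_h$ at $p$:
$$\phi=\operatorname{Re}Q(x)+\sum\phi_{j\bar l}(p)\,x_j\bar x_l+O(|x|^3),$$
where $Q$ is a holomorphic polynomial of degree at most two. The Hermitian term is positive definite. So $e_p=\exp(Q)e_L$ satisfies \eqref{eq:frame} on a ball of fixed small radius, which we dilate to radius $3$. In these charts $|x|$ is comparable to the distance from $p$.

Throughout, $\delta=\min\{1,Nd(z,w)^2\}$.

\begin{lem}\label{lem:upper}
Every $t\in H^0(M,L^N)$ satisfies $|t(w)|_h\lesssim N^{m/2}\|t\|$. If $t$ has a double zero at $z$, then $|t(w)|_h\lesssim N^{m/2}\delta\,\|t\|$.
\end{lem}

\begin{proof}
Let $t$ be any smooth section of $L^N$ that is holomorphic on the ball $|x|<2$ about $p$, and write $t=Ge_p^N$ there. By \eqref{eq:frame}, $|e_p|_h^N\geq\exp(-4A)$ on $|x|<2N^{-1/2}$. The mean value inequality for $|G|^2$ on balls of radius $N^{-1/2}$ therefore gives
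\begin{equation}\label{eq:mean}
|G(x)|\lesssim N^{m/2}\|t\|\qquad\text{for }|x|<N^{-1/2}.
\end{equation}
Taking $p=w$ and $x=0$ proves the first claim.

For the second, take $p=z$. The Schwarz lemma on complex lines through $0$ improves \eqref{eq:mean} by the factor $N|x|^2$. Since $|e_z|_h\leq1$, this proves the claim for $w$ in the ball $|x|<N^{-1/2}$. Outside that ball $\delta\gtrsim1$, and the first claim suffices.
\end{proof}

We use H\"ormander's estimate in the following weak form. It is the usual statement applied to $L^N\otimes K_M^{-1}$, whose curvature exceeds $\omega$ for large $N$.

\begin{theo}[{\cite{H}; \cite[Chapter VIII]{D}}]\label{theo:hormander}
For large $N$, every smooth $\dbar$-closed $(0,1)$-form $\alpha$ with values in $L^N$ equals $\dbar v$ for a smooth section $v$ with $\|v\|\lesssim\|\alpha\|$.
\end{theo}

\begin{lem}\label{lem:peak}
For large $N$ and every $w\in M$, there is $\psi\in H^0(M,L^N)$ with
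$$|\psi(w)|_h\geq\tfrac12,\qquad\|\psi\|\lesssim N^{-m/2},\qquad\|d(\cdot,w)\,\psi\|\lesssim N^{-(m+1)/2}.$$
\end{lem}

\begin{proof}
Fix a cutoff function $\eta(x)$ supported in $|x|<3$ and equal to $1$ on $|x|\leq2$. By \eqref{eq:frame} and Theorem \ref{theo:hormander}, we can solve $\dbar v=\dbar(\eta e_w^N)$ with $\|v\|\lesssim\exp(-4aN)$. Put $\psi=\eta e_w^N-v$. As $v$ is holomorphic on $|x|<2$, \eqref{eq:mean} gives $|v(w)|_h\leq\frac12$ for large $N$, so $|\psi(w)|_h\geq\frac12$. Finally, for $j=0,1$,
\[
\|d(\cdot,w)^j\psi\|^2\lesssim\int_{\C^m}|x|^{2j}\exp(-2aN|x|^2)\,dV(x)+\exp(-8aN)\lesssim N^{-m-j}.\qedhere
\]
\end{proof}

We can now prove the inequality on which the rest of the paper depends.

\begin{theo}\label{theo:key}
There is $K=K(L,h)>0$ such that, whenever $\Phi_N$ is an embedding and $t\in H^0(M,L^N)$ has a double zero at $z$,
$$f_t(w)\leq K\,\|t\|\,\big(1-P_N(z,w)\big)\qquad\text{for all }w\in M .$$
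\end{theo}

\begin{proof}
We may assume that $\ell=d(z,w)>0$. By Lemma \ref{lem:upper}, it is enough to show that
\begin{equation}\label{eq:two}
\Pi_N(w,w)\gtrsim N^m\qquad\text{and}\qquad 1-P_N(z,w)\gtrsim\delta .
\end{equation}
For any finite set of values of $N$, these follow from the positivity of $\Pi_N(w,w)$ and from \eqref{eq:fixedN}. So let $N$ be large. The first bound then follows from Lemma \ref{lem:peak}.

For the second, fix once and for all a $k$ such that $\Phi_k$ is an embedding. By \eqref{eq:fixedN} and the equality case of \eqref{eq:bessel}, there is a unit section $\tau\in H^0(M,L^k)$ with $\tau(z)=0$ and $|\tau(w)|_h\gtrsim\ell$. Unit sections in this fixed finite-dimensional space have uniformly bounded covariant derivatives, so
$$|\tau(y)|_h\lesssim d(y,z)\leq\ell+d(y,w)\qquad\text{for all }y\in M .$$
Take $\psi\in H^0(M,L^{N-k})$ from Lemma \ref{lem:peak}, peaked at $w$, and put $\sigma=\tau\psi$. Then
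$$\sigma(z)=0,\qquad|\sigma(w)|_h\gtrsim\ell,\qquad\|\sigma\|\lesssim N^{-m/2}\big(\ell+N^{-1/2}\big).$$
Lemma \ref{lem:upper} gives $\Pi_N(w,w)\lesssim N^m$. Hence, by \eqref{eq:bessel},
\[
2\big(1-P_N(z,w)\big)\geq\frac{|\sigma(w)|_h^2}{\Pi_N(w,w)\,\|\sigma\|^2}\gtrsim\frac{\ell^2}{(\ell+N^{-1/2})^2}\geq\frac\delta4 .\qedhere
\]
\end{proof}

\section{Expected Euler Characteristic}\label{sec:euler}

From now on $\Phi_N$ is an embedding. Define $\rho_1\in(0,\pi/2)$ by $\cot\rho_1=K$, and put $\rho_0=\rho_1/2$. Neither number depends on $N$. Note that $f_s$ is smooth wherever it is positive.

\begin{lem}\label{lem:max}
Let $\|s\|=1$, and let $z$ be a critical point of $f_s$ with $f_s(z)>\cos\rho_1$. Then $f_s$ attains its maximum over $M$ at $z$ and nowhere else, and its Hessian at $z$ is negative definite.
\end{lem}

\begin{proof}
Write $f_s(z)=\cos\theta$ with $0\leq\theta<\rho_1$. For a suitable phase of $\kappa_z$,
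$$s=\cos\theta\,\kappa_z+t,\qquad t(z)=0,\qquad\|t\|=\sin\theta .$$
Near $z$, the function $q=t/\kappa_z$ is holomorphic and $f_s=|\cos\theta+q|\,f_{\kappa_z}$. Since $q(z)=0$ and $f_{\kappa_z}$ takes its maximum value $1$ at $z$, we have $0=df_s(z)=\operatorname{Re}dq(z)$. As $dq(z)$ is complex linear, it vanishes. Thus $t$ has a double zero at $z$.

The triangle inequality and Theorem \ref{theo:key} now give, for all $w\in M$,
$$f_s(w)\leq\cos\theta\,P_N(z,w)+K\sin\theta\,\big(1-P_N(z,w)\big),$$
that is,
$$f_s(z)-f_s(w)\geq(\cos\theta-K\sin\theta)\big(1-P_N(z,w)\big).$$
The first factor is positive because $\theta<\rho_1$. The second is at least $b_Nd(z,w)^2$ by \eqref{eq:fixedN}. Both claims follow.
\end{proof}

\begin{cor}\label{cor:contractible}
If $\|s\|=1$ and $0\leq\rho<\rho_1$, then $U=\{f_s>\cos\rho\}$ is empty or contractible.
\end{cor}

\begin{proof}
Suppose $U\neq\emptyset$. The function $-\log(f_s-\cos\rho)$ on $U$ has compact sublevel sets. By Lemma \ref{lem:max}, it has exactly one critical point, a nondegenerate minimum. By Morse theory \cite[Theorem 3.5]{M}, $U$ has the homotopy type of a single $0$-cell.
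\end{proof}

To evaluate the expectation we use, as in \cite{S}, Gray's formula for the volume of a tube.

\begin{theo}[{\cite{G1}; \cite[Theorem 7.20]{G2}}]\label{theo:gray}
Let $Y\subsetneq\CP^n$ be a compact connected complex submanifold, and let $\xi$ be the restriction of the hyperplane class to $Y$. If $\rho\geq0$ is less than the critical radius of $Y$, then
$$\frac{\Vol T(Y,\rho)}{\Vol\CP^n}=\int_Yc(Y)(1-\xi)\wedge(\xi\cos^2\rho+\sin^2\rho)^n .$$
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:euler}]
Corollary \ref{cor:contractible} gives the first assertion, and with it the first equality in \eqref{eq:formula}. By \eqref{eq:cos}, $\sup f_s>\cos\rho$ exactly when $[s]\in T(\Phi_N(M),\rho)$, and $[s]$ is uniformly distributed in $\CP^n$. Theorem \ref{theo:critical}, which is deduced from Lemma \ref{lem:max} in the next section, gives $\rho<r_N$. If $n>m$, the second equality is therefore Theorem \ref{theo:gray} with $\xi=Nc_1(L)$.

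If $n=m$, then $M\cong\CP^m$ and $c(M)(1-\xi)=1+\xi+\dots+\xi^m$. Both sides then equal $1$ for $\rho>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
With $u=\cos\rho$ and $\xi=Nc_1(L)$, the integral in \eqref{eq:formula} is
$$\sum_{j=0}^m\binom nju^{2j}(1-u^2)^{n-j}I_j,\qquad I_j=\int_Mc(M)(1-\xi)\wedge\xi^j .$$
For $m=1$ we have $I_0=2-2g-D$ and $I_1=D$.\footnote{In Theorem 1.3 of the arXiv version of \cite{S}, the term $D(1-u^2)$ is printed with the opposite sign. The case $M=\CP^1$, $D=1$, where the answer is $1$, confirms the sign given here.} In general $I_j=O(N^m)$, and $I_m=N^m\int_Mc_1(L)^m\sim m!\,n$ by the asymptotic Riemann--Roch formula. So the term $j=m$ dominates, and it has the stated asymptotics.
\end{proof}

\section{Critical Radius}\label{sec:critical}

It remains to translate Lemma \ref{lem:max} into a statement about the exponential map. We identify $M$ with $\Phi_N(M)$.

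\begin{proof}[Proof of Theorem \ref{theo:critical}]
The injectivity radius of $\CP^n$ is $\pi/2$. Let $z\in M$ and $v\in T_z\CP^n$ with $|v|<\rho_1$, and write $\exp_zv=[s]$ with $\|s\|=1$. The gradient of $\cos d_{FS}([s],\cdot)$ at $z$ is a positive multiple of $v$. So by \eqref{eq:cos}, $v$ is normal to $M$ if and only if $z$ is a critical point of $f_s$. Since $f_s(z)=\cos|v|>\cos\rho_1$, Lemma \ref{lem:max} shows that this happens if and only if $z$ is the unique maximum point of $f_s$.

Consequently $\exp$ is a bijection from the normal vectors of length less than $\rho_1$ onto $T(M,\rho_1)$. Its inverse is
$$[s]\longmapsto\big(z(s),\ \exp_{z(s)}^{-1}[s]\big),$$
where $z(s)$ is the maximum point of $f_s$.

This inverse is smooth. Indeed, $z(s)$ is a nondegenerate critical point, so the implicit function theorem continues it smoothly to a critical point of $f_{s'}$ for $[s']$ near $[s]$. The critical value stays above $\cos\rho_1$, so this point is $z(s')$ by Lemma \ref{lem:max}. Hence $r_N\geq\rho_1>\rho_0$.
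\end{proof}

\end{document}
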